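\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\cc}{\mathsf c}
\newcommand{\ff}{\mathsf f}
\newcommand{\ww}{\mathsf w}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Et}{\mathcal E_{\mathrm{total}}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[2D compressible MHD system: the low-frequency threshold]
{The sharp low-frequency range for global stability of the 2D non-resistive compressible MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Background magnetic field; Non-resistive MHD system; Infinite energy; Magnetosonic waves}

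\begin{abstract}
We study the viscous, non-resistive compressible MHD equations in $\R^2$ near a constant magnetic field. We prove global well-posedness, a uniform bound and a dissipation estimate for perturbations that are small in $\dot H^\sigma\cap\dot H^s$, where $s>1$ and $0\le\sigma\le\sigma_*$. Here $\sigma_*=\frac14$ if the sound speed equals the Alfv\'en speed, and $\sigma_*=\frac16$ otherwise. The case $\sigma=0$, $s=3$ is a theorem of Zhu. For $\sigma>0$ the data may have infinite energy, and their low frequencies are supercritical for the Navier--Stokes scaling. For the usual pressure laws the range of $\sigma$ is exact: if $\sigma>\sigma_*$, arbitrarily small data produce an arbitrarily large dissipation norm. The proof combines coordinates attached to the field lines with the dispersion of magnetosonic waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

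\subsection{Background and motivation}
We consider the Cauchy problem in $\R^2$ for the compressible magnetohydrodynamic (MHD) equations with viscosity and without resistivity:
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\nabla\cdot(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)-\mathcal Lu+\nabla P(\rho)=B\cdot\nabla B-\frac12\nabla|B|^2,\\
B_t+u\cdot\nabla B+B\,\nabla\cdot u=B\cdot\nabla u,\qquad \nabla\cdot B=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the magnetic field $B$. The viscous operator is $\mathcal L=\mu\Delta+\lambda\nabla\nabla\cdot$ with $\mu>0$ and $\mu+\lambda>0$. The pressure $P$ is smooth and $P'>0$. We study perturbations of the equilibrium $(1,0,e_2)$ and write
\[
b=B-e_2,\qquad W=(\rho-1,u,b),\qquad W_0=W|_{t=0}.
\]

Wu and Wu \cite{WuWu} constructed global solutions when $W_0$ is small in a high Sobolev space and in an $L^1$-based space. Zhu \cite{Zhu} removed the $L^1$ condition. For $\mu=1$, $\lambda=0$ and $P'(1)=1$, the main theorem of \cite{Zhu} states that data small in $H^3$ have a global solution, which satisfies the case $s=3$ of
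\begin{equation}\label{Hs}
\sup_{t\ge0}\|W\|_{H^s}^2+\int_0^\infty\big(\|\nabla u\|_{H^s}^2+\|\p_{x_2}(\rho,b)\|_{H^{s-1}}^2\big)\,dt\le C\|W_0\|_{H^s}^2 .
\end{equation}
That paper also poses the problem of finding the largest admissible space of data, and in particular the weakest condition on the low frequencies. We solve this problem in the scale of homogeneous Sobolev spaces, taking admissible to mean that the analogue of \eqref{Hs} holds for small data.

One might expect $L^2$ to be the limit, because it is the scale-invariant space of the two-dimensional Navier--Stokes equations. The magnetic field changes this. It couples the vorticity to the compressible part of the flow, and the resulting waves disperse. Their rate of dispersion determines the answer.

\subsection{Formulation and main results}
We first recall some related work. For incompressible fluids in the plane, the stability of a constant field was proved under additional low-frequency conditions in \cite{LXZ,RWXZ}, and for small $H^2$ data by Ding, Pan and Zhu \cite{DPZ}. For \eqref{mhd}, Hu \cite{Hu} treated critical Besov data that satisfy a compatibility condition with a deformation gradient. The torus is considered in \cite{WuZhu} and, with heat conduction, in \cite{QSWX}. All these results concern data of finite energy. For the compressible Navier--Stokes equations, the dispersion of sound waves has been used to obtain global solutions with a large compressible part; see \cite{Dan,FZZ,Fujii}. There the linearized incompressible part does not disperse.

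For $\sigma<1$, let $H^{\sigma,s}$ be the space with norm
\[
\|f\|_{\sigma,s}=\big\||\xi|^\sigma\langle\xi\rangle^{s-\sigma}\hat f\,\big\|_{L^2(\R^2)} .
\]
Thus $H^{0,s}=H^s$, and $H^{\sigma,s}=\dot H^\sigma\cap\dot H^s$ if $\sigma\le s$. The space grows with $\sigma$, and it embeds in $L^\infty$ when $s>1$. Put
\[
\kappa=P'(1),\qquad \sigma_*=\begin{cases}1/4,&\kappa=1,\\ 1/6,&\kappa\ne1.\end{cases}
\]
The number $\kappa$ is the squared ratio of the sound speed to the Alfv\'en speed, so it cannot be changed by scaling. By a solution on $[0,T]$ we mean one with $W\in L^\infty(0,T;H^{\sigma,s})$, $\nabla u\in L^2(0,T;H^{\sigma,s})$ and $\inf\rho>0$.

\begin{theorem}\label{thm1}
Let $s>1$ and $0\le\sigma\le\sigma_*$. There are $\epsilon,C>0$ with the following property. If $\nabla\cdot b_0=0$ and $\|W_0\|_{\sigma,s}\le\epsilon$, then \eqref{mhd} has a unique global solution, and
\begin{equation}\label{main}
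\sup_{t\ge0}\|W\|_{\sigma,s}^2+\int_0^\infty\big(\|\nabla u\|_{\sigma,s}^2+\|B\cdot\nabla(\rho,b)\|_{\sigma,s-1}^2\big)\,dt+\|W\|_{L^4(0,\infty;L^\infty)}^2\le C\|W_0\|_{\sigma,s}^2 .
\end{equation}
If $\sigma<\sigma_*$, then \eqref{main} also holds with $\p_{x_2}$ in place of $B\cdot\nabla$. If $\sigma<\sigma_*$ and $W_0\in L^2$, then \eqref{Hs} holds as well, however large $\|W_0\|_{L^2}$ may be.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\sigma_*<\sigma<1<s$, and assume that $P''(1)\ge-2P'(1)$. For every $\epsilon>0$ there are a Schwartz datum with $\nabla\cdot b_0=0$ and a time $t_1>0$ such that \eqref{mhd} has a classical solution on $[0,t_1]$ and
\[
\|W_0\|_{\sigma,s}\le\epsilon,\qquad \int_0^{t_1}\|\nabla u\|_{\sigma,s}^2\,dt\ge\epsilon^{-1}.
\]
If $\sigma>\frac12$, one can also arrange that $\sup_{t\le t_1}\|W\|_{\sigma,s}\ge\epsilon^{-1}$.
\end{theorem}

\begin{remark}
The case $\sigma=0$, $s=3$ of Theorem \ref{thm1} contains the main theorem of \cite{Zhu}. The endpoint $\sigma=\sigma_*$ admits small data with $|\nabla^jW_0|\lesssim\langle x\rangle^{-a-j}$ for any $a>1-\sigma_*$. In the normalization of \cite{Zhu} this means $a>\frac34$, whereas finite energy requires $a>1$. By interpolation, \eqref{Hs} holds for data of arbitrary energy once $\|\nabla W_0\|_{H^{s-1}}$ is small in terms of that energy.
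\end{remark}

\begin{remark}
The condition on $P$ in Theorem \ref{thm2} holds for every convex pressure and for every power law with positive exponent. It is used only to make the slow wave genuinely nonlinear. The theorem shows that \eqref{main} fails for every $\sigma>\sigma_*$. It does not assert blow-up. We do not decide whether small solutions remain global in that range, or whether the bound on $\sup_t\|W\|_{\sigma,s}$ alone survives for $\sigma_*<\sigma\le\frac12$.
\end{remark}

\subsection{Dissipative and dispersive structure and the energy functional}\label{structure}
The proof rests on four observations. In this subsection $W$ is a solution that lies in a high Sobolev space and is small in $L^\infty$.

$\bullet$ \textbf{Coordinates attached to the field lines.}
Write $B=(-\p_{x_2}\psi,\p_{x_1}\psi)$, where $\psi_t+u\cdot\nabla\psi=0$. Since $B_2$ is close to $1$, the map $x\mapsto y=(\psi(t,x),x_2)$ is a diffeomorphism of $\R^2$. Denote its inverse by $\Phi(t,y)=(Z(t,y),y_2)$. Lagrangian coordinates adapted to the field were used in \cite{LXZ}; we follow the flow only across the field lines. From now until the end of Section \ref{sec-disp}, the unknowns are functions of $(t,y)$ and $\p_j=\p_{y_j}$. Set
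\[
h=\p_1Z=\frac1{B_2},\qquad \tau=\p_2Z=\frac{B_1}{B_2},\qquad m=\rho h,\qquad \Pi=P(\rho)+\frac{|B|^2}2-P(1)-\frac12 .
\]
The chain rule gives
\[
\p_{x_1}=h^{-1}\p_1,\qquad \p_{x_2}=\p_2-\tau h^{-1}\p_1,\qquad B\cdot\nabla_x=h^{-1}\p_2,
\]
and the material derivative becomes $\mathcal D=\p_t+u_2\p_2$. Hence \eqref{mhd} reads
\begin{equation}\label{flux}
\begin{cases}
\mathcal Dm=-m\,\p_2u_2,\qquad \mathcal D\tau=\p_2u_1-\tau\p_2u_2,\qquad \mathcal Dh=\p_1u_1-\tau\p_1u_2,\\
m\,\mathcal Du=(-\p_1\Pi,\ \tau\p_1\Pi-h\p_2\Pi)+\p_2(\tau/h,\,1/h)+h\,\mathcal L_xu,
\end{cases}
\end{equation}
with the constraint $\p_1\tau=\p_2h$. There is no transport in the undamped direction $y_1$.

$\bullet$ \textbf{Good unknowns.}
As in \cite{WuZhu,Zhu}, we use the total pressure as an unknown. Let
\[
\alpha=\sqrt{1+\kappa},\quad \beta=\sqrt\kappa/\alpha,\quad p=\Pi/\alpha,\quad n=\beta\log m,\quad \Theta=(p,\tau,n),\quad U=(u,\Theta).
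\]
The map $(\rho-1,b)\mapsto\Theta$ is a diffeomorphism near $0$, and $h=1+\beta n-p/\alpha+O(|\Theta|^2)$. Separating the linear terms in \eqref{flux}, we obtain
\begin{equation}\label{system}
\p_tU+\mathbb AU-(\mathcal Lu,0)=F\triangleq\mathcal N-u_2\p_2U,\qquad \p_1\tau-\p_2(\beta n-p/\alpha)=\mathcal R .
\end{equation}
Here $\mathcal L$ acts in $y$, and $\mathbb A$ is the skew-adjoint operator
\[
\mathbb AU=\Big(\alpha\p_1p-\p_2\tau,\ \ \frac\kappa\alpha\p_2p+\beta\p_2n,\ \ \alpha\p_1u_1+\frac\kappa\alpha\p_2u_2,\ \ -\p_2u_1,\ \ \beta\p_2u_2\Big).
\]
We call any component $G$ of $(\nabla u_1,\nabla p,\p_2U)$ a \emph{good derivative}. Let $f$ and $g$ stand for functions that are smooth near $0$, with $f(0)=0$. By \eqref{flux}, $\mathcal N=(\mathcal N^u,\mathcal N^p,\mathcal N^\tau,0)$, and the following holds.
\begin{itemize}
\item[(N1)] $\mathcal N^u$ is a sum of terms $f(U)G$, $\nabla(f(U)\nabla u)$ and $g(U)\nabla U\nabla u$.
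\item[(N2)] $\mathcal N^p$ and $\mathcal N^\tau$ are sums of terms $f(U)G$ in which $G$ is a derivative of $u$, and of terms $\tau g(U)\p_1u_2$.
\item[(N3)] $\mathcal R$ is a sum of terms $f(U)\p_2U$.
\end{itemize}

$\bullet$ \textbf{Only $n$ has degenerate dissipation.}
The unknowns $p$ and $\tau$ are damped in all directions. The damping rate of $n$ is $\gamma^2$, where
\[
\gamma(\xi)=\min\{|\xi|,\ |\xi_2|/|\xi|\}.
\]
On the set $S=\{|\xi_2|\ge|\xi|^2\}$ this is the rate of the heat equation. The low-frequency part of the complement of $S$ is thin, and there Bernstein's inequality replaces dispersion.

$\bullet$ \textbf{Dispersion of good derivatives.}
Let $q=1/\sigma_*$ and
\[
\mathbb VU=(u_1,R_2u_2,p,\tau,R_2n),\qquad R_2=\p_2|D|^{-1}.
\]
We show that $\mathbb Ve^{-t\mathbb A}$ satisfies an $L^q_tL^\infty_y$ estimate. A wave of frequency $N\ll1$ in $S$ survives for a time $N^{-2}$, and over that time the estimate gains a factor $N^{\sigma_*}$ on Bernstein's inequality. For $\kappa\ne1$ the exponent is dictated by the classical cusps of the slow wave front (see \cite{Li}). For $\kappa=1$ the only cusp comes from $\xi_2=0$, and the symbol of $\mathbb V$ vanishes on the corresponding wave. Following an idea of Klainerman and Tataru \cite{KT}, we refine the estimate on small frequency squares.

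\medskip
We now define the energies on a time interval $[0,T]$. The dyadic blocks $U_N$ and the norms $[\,\cdot\,]_L$ are described in Subsection \ref{notation}. Put
\begin{equation}\label{sequences}
\begin{split}
\sa_N&=\|U_N\|_{L^\infty L^2}+N\|u_N\|_{L^2L^2},\\
\sd_N&=\min\{N,1\}\|(p_N,\tau_N)\|_{L^2L^2}+\|\gamma(D)n_N\|_{L^2L^2},\\
\se_N&=\sup_{L\le N}\ \max_{r\in\{2,4\}}L^{-\frac12}N^{\frac2r-\frac12-\sigma_*}\big\|[\mathbb VU_N]_L\big\|_{L^r(0,T)}\quad(N\le1),
\end{split}
\end{equation}
and $\se_N=0$ for $N>1$. With the weight $\ww_N=N^\sigma\langle N\rangle^{s-\sigma}$, let
\[
\mathcal E_0=\sum_N\ww_N^2\sa_N^2,\qquad \mathcal E_1=\sum_N\ww_N^2\sd_N^2,\qquad \mathcal E_2=\sum_N\ww_N^2\se_N^2,\qquad \Et=\mathcal E_0+\mathcal E_1+\mathcal E_2 .
\]

\section{Preliminaries}

\subsection{Notations}\label{notation}
The letters $L,M,M',N$ denote numbers in $2^{\mathbb Z}$. We write $M\ll N$ for $M\le N/8$, and $M\sim N$ for $N/4\le M\le4N$. Let $f_N=\Delta_Nf$ be a smooth Littlewood--Paley decomposition whose symbols vanish unless $N/2<|\xi|<2N$. Put $f^{\lo}=\sum_{N\le1}f_N$ and $f^{\hi}=f-f^{\lo}$. We abbreviate $L^r(0,T;X)$ to $L^rX$ and $L^r(0,T)$ to $L^r_t$. Implicit constants do not depend on $T$.

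For $a>0$, define
\[
\|F\|_{(a)}=\inf\big\{\|F'\|_{L^1L^2}+a^{-1}\|F''\|_{L^2L^2}:\ F=F'+F''\big\}.
\]
Then
\begin{equation}\label{sum}
\Big|\int_0^T\langle F,g\rangle\,dt\Big|\le\|F\|_{(a)}\big(\|g\|_{L^\infty L^2}+a\|g\|_{L^2L^2}\big),\qquad \|F\|_{(a)}\lesssim a^{-\frac12}\|F\|_{L^{4/3}L^2}.
\end{equation}
For the second inequality, split according to whether $\|F(t)\|_{L^2}$ exceeds $a^{3/2}\|F\|_{L^{4/3}L^2}$.

Let $Q$ run over the squares $L(j+[0,1)^2)$, $j\in\mathbb Z^2$, and let $\Delta_Q$ be the sharp Fourier cutoff to $Q$. Set
\[
[g]_L=\Big(\sum_Q\|\Delta_Qg\|_{L^\infty}^2\Big)^{1/2}.
\]
This norm is translation invariant. It satisfies $[g]_L\lesssim L\|g\|_{L^2}$ and $\|g_M\|_{L^\infty}\lesssim[g_M]_M$.

\subsection{Basic propositions}

\begin{proposition}\label{prop-bil}
If $\hat f$ is supported in $\{|\xi|\lesssim L\}$, then $\|fg\|_{L^2}\lesssim\|f\|_{L^2}[g]_L$. If $N\lesssim L$, then $\|\Delta_N(fg)\|_{L^2}\lesssim\|f\|_{L^2}[g]_L$ for every $f\in L^2$.
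\end{proposition}

\begin{proof}
In the first case the spectra of the functions $f\Delta_Qg$ have bounded overlap. In the second case $\Delta_N(f\Delta_Qg)$ involves only the part of $\hat f$ within distance $2N$ of $-Q$. These sets have bounded overlap, and we apply the Cauchy--Schwarz inequality in $Q$.
\end{proof}

\begin{proposition}\label{prop-prod}
Let $0<\sigma\le\frac14$, $s>1$ and $0\le r\le s$. Then
\begin{gather}
\|fg\|_{\sigma-1,r}\lesssim\min\big\{\|f\|_{\sigma,s}\|g\|_{H^r},\ \|f\|_{H^s}\|g\|_{\sigma,r}\big\},\label{prod1}\\
\|fg\|_{\sigma-\frac12,r}\lesssim\|f\|_{\sigma,s}\|g\|_{\sigma,r}.\label{prod2}
\end{gather}
If $f$ is smooth with $f(0)=0$, and $U\in H^s$ is small in $H^{\sigma,s}$, then
\begin{equation}\label{comp}
\|f(U)\|_{\sigma,s}+\|f(U)-f'(0)U^{\lo}\|_{H^s}\lesssim\|U\|_{\sigma,s}.
\end{equation}
If $\Phi$ is a diffeomorphism and $\nabla\Phi-I\in H^s$ is small in $H^{\sigma,s}$, then
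\begin{equation}\label{change}
\|g\circ\Phi\|_{H^r}\approx\|g\|_{H^r},\qquad \|g\circ\Phi\|_{\sigma,r}\approx\|g\|_{\sigma,r}.
\end{equation}
\end{proposition}

\begin{proof}
We use three classical facts \cite[Chapter 2]{BCD}. The first is $H^s\cdot H^r\subset H^r$. The second is $\dot H^a\cdot\dot H^{a'}\subset\dot H^{a+a'-1}$ for $|a|,|a'|<1$ and $a+a'>0$. The third is $\|f(U)\|_{\dot H^s}\le C(\|U\|_{L^\infty})\|U\|_{\dot H^s}$.

If $f\in H^{\sigma,s}$, then $f^{\lo}$ is bounded with all its derivatives and $f^{\hi}\in H^s$. So $f$ is a multiplier of $H^r$. Together with $\dot H^\sigma\cdot L^2\subset\dot H^{\sigma-1}$, this gives the first bound in \eqref{prod1}. For the second, apply the first to $fg^{\hi}$ and, with the roles exchanged, to $g^{\lo}f$. In \eqref{prod2}, the terms $fg^{\hi}$ and $f^{\hi}g^{\lo}$ are covered by \eqref{prod1}. The term $f^{\lo}g^{\lo}$ has bounded spectrum and lies in $\dot H^{1/2}\cdot\dot H^\sigma$. Estimate \eqref{comp} follows from the third fact and $\|f(U)-f'(0)U\|_{L^2}\lesssim\|U\|_{L^4}^2\lesssim\|U\|_{\dot H^{1/2}}^2$.

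Since $\Phi$ is bi-Lipschitz, composition is an isomorphism of $L^2$ and of $\dot H^1$. By interpolation it is an isomorphism of $\dot H^\sigma$, and of $H^r$ for $r\le1$. The matrices $(\nabla\Phi)^{\pm1}$ are multipliers of $H^r$ for $r\le s$, so the chain rule carries the equivalence from $H^r$ to $H^{r+1}$. Finally, $H^{\sigma,r}$ is the sum of $H^r$ and $\{g\in\dot H^\sigma:\nabla g\in H^s\}$, and both summands are preserved.
\end{proof}

\begin{proposition}\label{prop-local}
Let $k\ge3$ be an integer. There is $\epsilon_k>0$ such that every $W_0\in H^k$ with $\nabla\cdot b_0=0$ and $\|W_0\|_{L^\infty}<\epsilon_k$ has a unique local solution $W\in C([0,T];H^k)$ with $\nabla u\in L^2H^k$. It can be continued as long as $\|W\|_{L^\infty}\le\epsilon_k$ and $\int_0^t\|\nabla u\|_{L^\infty}^2\,dt'$ stays bounded.
\end{proposition}

\begin{proof}
System \eqref{mhd} is symmetrizable hyperbolic--parabolic. It is therefore locally well posed in $H^k$, on a time interval that depends only on $\|W_0\|_{H^k}$ and $\inf\rho_0$; see \cite{Ka}. Divide the momentum equation by $\rho$ and perform the $H^k$ energy estimate in the variables $x$. By Moser's inequalities,
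\[
\frac d{dt}\|W\|_{H^k}^2+c\|\nabla u\|_{H^k}^2\lesssim(1+\|\nabla u\|_{L^\infty}^2)\|W\|_{H^k}^2+\|\rho-1\|_{L^\infty}\|\nabla u\|_{H^k}^2 .
\]
The last term is absorbed, and Gr\"onwall's lemma gives the criterion.
\end{proof}

\subsection{Magnetosonic waves}
The symbol of $\mathbb A$ is $i$ times a real symmetric matrix. Its eigenvalues are $0$ and the four roots of
\[
\omega^4-(1+\kappa)|\xi|^2\omega^2+\kappa|\xi|^2\xi_2^2=0 .
\]
For $\xi_2\ne0$ its kernel is spanned by $(0,0,\xi_2/\alpha,\xi_1,-\beta\xi_2)$, a vector of length $|\xi|$. Let $\mathbb P_0$ be the orthogonal projection onto the kernel. The constraint in \eqref{system} gives
\begin{equation}\label{kernel}
|\widehat{\mathbb P_0U}|=|\hat{\mathcal R}|/|\xi| .
\end{equation}
Write $(|\xi_1|,|\xi_2|)=|\xi|(\sin\theta,\cos\theta)$ with $0\le\theta\le\pi/2$. The four roots are $\pm|\xi|c_+(\theta)$ and $\pm|\xi|c_-(\theta)$, where
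\[
c_\pm=\tfrac12(g_+\pm g_-),\qquad g_\pm=(1+\kappa\pm2\sqrt\kappa\cos\theta)^{1/2}.
\]
These are the fast and slow speeds. Since $c_+c_-=\sqrt\kappa\cos\theta$, we have $c_+\approx1$ and $c_-\approx\cos\theta$. For any function $\omega=|\xi|c(\theta)$ and any unit vector $\nu$,
\begin{equation}\label{hess}
\frac{d^2}{dz^2}\,\omega(\nu+z\nu^\perp)=(1+z^2)^{-3/2}(c+c'')(\theta),
\end{equation}
where $\theta$ is the angle of $\nu+z\nu^\perp$.

\begin{proposition}\label{prop-curv}
The functions $c_\pm$ are smooth on $[0,\pi/2]$, and $c_++c_+''>0$. If $\kappa=1$, then $c_-+c_-''=\frac34c_-$. If $\kappa\neq1$, then $c_-+c_-''$ has exactly two zeros, $\pi/2$ and some $\theta_*\in(0,\pi/2)$, and both are simple.
\end{proposition}

\begin{proof}
If $\kappa=1$, then $c_\pm=\cos\frac\theta2\pm\sin\frac\theta2$, and the claims are clear. Let $\kappa\ne1$. Differentiating $g_\pm^2$ twice gives $g_\pm+g_\pm''=\frac34g_\pm+\frac14(1-\kappa)^2g_\pm^{-3}$. Hence $c_++c_+''>0$, and
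\[
c_-+c_-''=\frac{c_-}4\Big(3-(1-\kappa)^2\,\frac{2(1+\kappa)+\varpi}{\varpi^3}\Big),\qquad \varpi=g_+g_-=\big((1-\kappa)^2+4\kappa\sin^2\theta\big)^{1/2}.
\]
The bracket has a positive derivative with respect to $\varpi$, and $\varpi'>0$ on $(0,\pi/2)$. The bracket equals $2-2(1+\kappa)/|1-\kappa|<0$ at $\theta=0$, and $3-3(1-\kappa)^2/(1+\kappa)^2>0$ at $\theta=\pi/2$.
\end{proof}

\begin{proposition}\label{prop-str}
Let $q=1/\sigma_*$ and $L\le N$. If $\hat f$ is supported in $\{N/2\le|\xi|\le2N\}$ and $\mathbb P_0f=0$, then
\[
\big\|[\mathbb Ve^{-t\mathbb A}f]_L\big\|_{L^q(\R)}\lesssim L^{\frac12}N^{\frac12-\frac1q}\|f\|_{L^2}.
\]
\end{proposition}

\begin{proof}
By Minkowski's inequality and orthogonality, it suffices to bound $\|\mathbb Ve^{-t\mathbb A}f\|_{L^qL^\infty}$ when $\hat f$ is supported in one square $Q$. We may also assume that $\hat f(\xi)$ is an eigenvector for one eigenvalue $\omega(\xi)$, and that its support lies in one octant. Then $\mathbb Ve^{-t\mathbb A}f=e^{-it\omega(D)}\mathbb Vf$. We treat the octant $\xi_2=z\xi_1$, $0\le z\le1$, $\xi_1>0$. The others are handled in the same way, after reflections or an exchange of $\xi_1$ and $\xi_2$.

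Write $\omega=\xi_1\varphi(z)$. Suppose that an interval $J\subset[0,1]$ and a constant $K$ satisfy
\begin{equation}\label{kern}
\sup_y\Big|\int_Je^{i(yz-t\varphi(z))}\,dz\Big|\le K^2|t|^{-2/q}.
\end{equation}
By the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality, $g\mapsto\int_Je^{i(yz-t\varphi)}g\,dz$ maps $L^2(J)$ to $L^q_tL^\infty_y$ with norm $\lesssim K$. Let $\hat g$ be supported in $Q\cap\{z\in J\}\cap\{N/2\le|\xi|\le2N\}$. We apply this bound for each fixed $\xi_1$, with $t$ replaced by $\xi_1t$, and get
\begin{equation}\label{scalar}
\|e^{-it\omega(D)}g\|_{L^qL^\infty}\lesssim K\int\xi_1^{\frac12-\frac1q}\|\hat g(\xi_1,\cdot)\|_{L^2}\,d\xi_1\lesssim KL^{\frac12}N^{\frac12-\frac1q}\|g\|_{L^2}.
\end{equation}

Van der Corput's lemma \cite[Chapter VIII]{St} bounds the integral in \eqref{kern} by $C(a|t|)^{-1/j}$ if $|\varphi^{(j)}|\ge a$ on $J$ for some $j\ge2$. If $\kappa\ne1$, then \eqref{hess} and Proposition \ref{prop-curv} split $[0,1]$ into finitely many intervals on which $|\varphi''|\gtrsim1$ or $|\varphi'''|\gtrsim1$. So \eqref{kern} holds with $q=6$ and $K\lesssim1$. If $\kappa=1$, it holds with $q=4$ and $K\lesssim1$, except for the slow waves in the octants that touch $\xi_2=0$.

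For those waves $|\varphi''|\approx z$, so $K\lesssim2^{j/4}$ on $J=[2^{-j-1},2^{-j}]$. Let $(u,p,\tau,n)$ be a unit slow eigenvector. The eigenvalue equation and the orthogonality to the kernel give
\[
\alpha\xi_1p=\omega u_1+\xi_2\tau,\qquad \alpha\xi_1u_1=\omega p-\frac\kappa\alpha\xi_2u_2,\qquad \xi_1\tau=\xi_2(\beta n-p/\alpha).
\]
Since $|\omega|\lesssim|\xi_2|$, we find $|(u_1,p,\tau)|\lesssim z$. Hence $|\widehat{\mathbb Vf}|\lesssim2^{-j}|\hat f|$ for $z\in J$, and the bounds \eqref{scalar} can be summed over $j\ge0$.
\end{proof}

\section{Estimates for the nonlinear terms}\label{sec-nonlin}

In Sections \ref{sec-nonlin}--\ref{sec-disp} we fix $0<\sigma\le\sigma_*$, $s>1$ and an integer $k\ge s+3$. We consider an $H^k$ solution on $[0,T]$ as in Subsection \ref{structure}, and assume that
\begin{equation}\label{ansatz}
E\triangleq\Et^{1/2}\le\epsilon_0
\end{equation}
for a small constant $\epsilon_0$. Put
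\[
\cc_N=\sa_N+\sd_N+\se_N,\qquad \tilde\cc_N=\sum_{M\ge N/4}(N/M)^{1/2}\cc_M .
\]
The weight $\ww_N$ is increasing and doubling, so $\sum_N\ww_N^2\tilde\cc_N^2\lesssim E^2$. Since $|\xi_2|\le\langle\xi\rangle\gamma(\xi)$, every good derivative satisfies $\|G_M\|_{L^2L^2}\lesssim\langle M\rangle\cc_M$. Therefore
\begin{equation}\label{basic}
\begin{gathered}
\|U\|_{L^\infty H^{\sigma,s}}+\|\nabla u\|_{L^2H^{\sigma,s}}+\|G\|_{L^2H^{\sigma,s-1}}\lesssim E,\\
\sum_MM\cc_M\lesssim E,\qquad M^{\sigma_*}\cc_M\le M^\sigma\cc_M\lesssim E\quad(M\le1).
\end{gathered}
\end{equation}

\subsection{Lemmas for the quadratic interactions}

\begin{lemma}\label{lem-G}
Let $G$ be a good derivative and $L\le M$. Then
\begin{equation}\label{G1}
\big\|[G_M]_L\big\|_{L^2_t}\lesssim\begin{cases}(LM)^{1/2}M^{\sigma_*}\cc_M,&M\le1,\\ LM\cc_M,&M>1.\end{cases}
\end{equation}
In particular, the left side is $\lesssim(LM)^{1/2}E$. If $M'\sim N$, then
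\begin{equation}\label{G2}
\sum_{M\ll N}\cc_M\big\|[G_{M'}]_M\big\|_{L^2_t}\lesssim NE\cc_{M'} .
\end{equation}
If $M\ge N/4$ and $\hat f$ is supported in $\{|\xi|\le2M\}$, then
\begin{equation}\label{G3}
\sum_{M'}\|\Delta_N(fG_{M'})\|_{L^rL^2}\lesssim(NM)^{1/2}E\|f\|_{L^{\bar r}L^2},\qquad (r,\bar r)\in\{(2,\infty),(1,2)\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $G_M$ is the convolution of a component of $\mathbb VU_M$ with a kernel whose $L^1$ norm is $O(M)$. For $M\le1$, \eqref{G1} thus follows from the definition of $\se_M$. For $M>1$ we use $[g]_L\lesssim L\|g\|_{L^2}$.

By \eqref{G1} and \eqref{basic}, the sum in \eqref{G2} is $\lesssim NE\cc_{M'}\sum_{M\ll N}(M/N)^{1/2-\sigma}$ if $M'\le1$. It is $\lesssim N\cc_{M'}\sum_MM\cc_M$ if $M'>1$. Both bounds give \eqref{G2}.

Only $M'\lesssim M$ contributes to \eqref{G3}. By Proposition \ref{prop-bil},
\[
\|\Delta_N(fG_{M'})\|_{L^2}\lesssim\|f\|_{L^2}[G_{M'}]_{\min\{N,M'\}}.
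\]
The $L^2_t$ norm of the last factor is $\lesssim(NM')^{1/2}E$, and we sum over $M'$.
\end{proof}

The next lemma treats the terms for which dispersion is needed.

\begin{lemma}\label{lem-quad}
Let $\mathcal Q=v^{\lo}G^{\lo}$, where $v$ is a component of $U$, or let $\mathcal Q=\tau^{\lo}\p_1u_2^{\lo}$. Then
\[
\sum_N\ww_N^2\|\mathcal Q_N\|_{(N)}^2\lesssim E^4 .
\]
\end{lemma}

\begin{proof}
Below $M,M'\le1$, and only $N\lesssim1$ occurs.

$\bullet$ \textbf{The terms $\Delta_N(v_MG_{M'})$.}
If $M\ll N$, then $M'\sim N$. By Proposition \ref{prop-bil} and \eqref{G2}, the sum of these terms is $\lesssim NE\tilde\cc_N$ in $L^2L^2$. If $M\sim N$, then \eqref{G3} with $r=2$ gives the same bound.

Let $M\gg N$, so that $M'\sim M$. If $v\ne n$, then $\|v_M\|_{L^2L^2}\le M^{-1}\cc_M$. By \eqref{G3} with $r=1$, the sum of these terms is $\lesssim E\tilde\cc_N$ in $L^1L^2$. The same argument applies to $\mathbf 1_S(D)n_M$, because $\gamma=|\xi|$ on $S$.

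There remains $n_M^\flat=\mathbf 1_{S^c}(D)n_M$, whose spectrum lies in $\{|\xi_2|\le4M^2\}$. Bernstein's inequality, applied in each variable separately, gives
\[
\|\Delta_N(n_M^\flat G_{M'})\|_{L^2}\lesssim N^{\frac12}\|n_M^\flat\|_{L^2_{y_1}L^\infty_{y_2}}\|G_{M'}\|_{L^2}\lesssim N^{\frac12}M\|n_M\|_{L^2}\|G_{M'}\|_{L^2}.
\]
The left side is also $\lesssim N\|n_M^\flat G_{M'}\|_{L^1}$. Hence
\[
N^{-1}\|\Delta_N(n_M^\flat G_{M'})\|_{L^2L^2}\lesssim\min\{1,MN^{-\frac12}\}\,\cc_M\cc_{M'} .
\]
Since $0<\sigma<\frac12$, the $\ell^2_N$ norm of $N^\sigma\min\{1,MN^{-1/2}\}$ is $\lesssim M^{2\sigma}$. By Minkowski's inequality, the weighted $\ell^2_N$ norm of this contribution is $\lesssim\sum_{M\sim M'}M^{2\sigma}\cc_M\cc_{M'}\lesssim E^2$.

$\bullet$ \textbf{The terms $\Delta_N(\tau_M\p_1u_{2,M'})$.}
We have $\|\p_1u_{2,M'}\|_{L^2L^2}\lesssim\cc_{M'}$. If $M\ll N$, we use
\[
\|\tau_M\|_{L^4L^\infty}\lesssim M^{\frac12+\sigma_*}\se_M\lesssim M^{\frac12}E .
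\]
The sum of these terms is then $\lesssim N^{1/2}E\tilde\cc_N$ in $L^{4/3}L^2$, and \eqref{sum} applies.

If $M\ge N/4$, then $M'\lesssim M$. We apply Proposition \ref{prop-bil} with $g=\tau_M$ and $L=\min\{N,M,M'\}$, and obtain
\[
\|\Delta_N(\tau_M\p_1u_{2,M'})\|_{L^1L^2}\lesssim(L/M)^{\frac12}M^{\sigma_*}\cc_M\cc_{M'} .
\]
For $M\sim N$ the sum over $M'$ is $\lesssim E\cc_M$, because $\sigma<\frac12$. For $M\gg N$ we have $M'\sim M$, and the sum is $\lesssim(N/M)^{1/2}E\cc_M$. The total is $\lesssim E\tilde\cc_N$.
\end{proof}

\begin{lemma}\label{lem-comm}
For every $N$ we have $\|[\Delta_N,u_2]\p_2U\|_{L^1L^2}\lesssim E\tilde\cc_N$.
\end{lemma}

\begin{proof}
Let $G$ be a component of $\p_2U$, and decompose $u_2=\sum_Mu_{2,M}$. If $M\ll N$, only the blocks $G_{M'}$ with $M'\sim N$ contribute. Denoting the kernel of $\Delta_N$ by $K_N$, we have
\[
[\Delta_N,u_{2,M}]G_{M'}(y)=-\int_0^1\!\!\int K_N(z)\,z\cdot\nabla u_{2,M}(y-\varsigma z)\,G_{M'}(y-z)\,dz\,d\varsigma .
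\]
By Proposition \ref{prop-bil}, its $L^1L^2$ norm is $\lesssim N^{-1}\cc_M\|[G_{M'}]_M\|_{L^2_t}$. We sum by \eqref{G2}.

If $M\ge N/4$, we estimate the two terms of the commutator separately. By \eqref{G3}, $\|\Delta_N(u_{2,M}G)\|_{L^1L^2}\lesssim(N/M)^{1/2}E\cc_M$. By \eqref{G1}, $\|u_{2,M}G_N\|_{L^1L^2}\lesssim(N/M)E\cc_M$.
\end{proof}

\subsection{The full source terms}
Define
\[
\begin{split}
\ff_N={}&\|F_N\|_{(N)}+\|\mathcal N^u_N\|_{(N)}+\|(\mathcal N_N^p,\mathcal N_N^\tau)\|_{(\min\{N,1\})}\\
&+\|[\Delta_N,u_2]\p_2U\|_{L^1L^2}+(N^{\frac12}+N)^{-1}\|\mathcal R_N\|_{L^2L^2}.
\end{split}
\]

\begin{lemma}\label{lem-source}
We have $\sum_N\ww_N^2\ff_N^2\lesssim E^4$ and $\|(F,\mathcal R)\|_{L^2L^2}\lesssim E^2$.
\end{lemma}

\begin{proof}
The norm of $L^2H^{\sigma-1,s-1}$ controls the weighted $\ell^2$ sum of the norms $\|\cdot\|_{(N)}$ of the dyadic blocks. The norm of $L^2H^{\sigma-1,s}$ does the same for $\|\cdot\|_{(\min\{N,1\})}$.

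The transport term, the terms in (N2) and the first terms in (N1) have the form $f(U)J$. Here either $J=G$, or $J=\p_1u_2$ and $f'(0)U$ is a multiple of $\tau$. Write
\[
f(U)J=f'(0)U^{\lo}J^{\lo}+f'(0)U^{\lo}J^{\hi}+\big(f(U)-f'(0)U^{\lo}\big)J .
\]
The first term is covered by Lemma \ref{lem-quad}; it has bounded spectrum, so the two norms are equivalent for it. By \eqref{prod1} and \eqref{comp}, the other two terms are $\lesssim E\|J\|_{L^2H^{\sigma,r}}$ in $L^2H^{\sigma-1,r}$. By \eqref{basic} we may take $r=s-1$ in all cases, and $r=s$ for the terms in (N2).

For the viscous terms, \eqref{prod1}--\eqref{comp} give
\[
\|\nabla(f(U)\nabla u)\|_{\sigma-1,s-1}+\|g(U)\nabla U\nabla u\|_{\sigma-1,s-1}\lesssim\|U\|_{\sigma,s}\|\nabla u\|_{\sigma,s}.
\]
The commutator is bounded in Lemma \ref{lem-comm}. Finally, \eqref{prod2} bounds $\mathcal R$ and every term $f(U)J$ by $CE^2$ in $L^2H^{\sigma-1/2,s-1}$. This controls the last term of $\ff_N$. The second assertion follows too, since $H^{\sigma-1,s-1}\subset H^{\sigma-1/2,s-1}\subset L^2$.
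\end{proof}

\section{Upper bound for the basic energy}

\begin{lemma}\label{lem-E0}
Under \eqref{ansatz}, $\mathcal E_0\lesssim\|U(0)\|_{\sigma,s}^2+\Et^{3/2}$.
\end{lemma}

\begin{proof}
We use $m$ as a weight. This removes the term $\int\p_2u_2|n_N|^2\,dy$, which the dissipation does not control. It plays the role of the substitution of velocity derivatives by time derivatives in \cite{DPZ,Zhu}. Since $m_t+\p_2(mu_2)=0$, we have
\begin{equation}\label{energy}
\frac12\frac d{dt}\int m|U_N|^2\,dy=\int mU_N\cdot\mathcal DU_N\,dy=I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\int mu_N\cdot\mathcal Lu_N\,dy,\qquad I_2=\int mU_N\cdot\big(\mathcal N_N-[\Delta_N,u_2]\p_2U\big)\,dy,\\
I_3=-\int mU_N\cdot\mathbb AU_N\,dy .
\end{gather*}

$\bullet$ \textbf{Estimates of $I_1$ and $I_2$.}
Since $\|m-1\|_{L^\infty}\lesssim\epsilon_0$, we have $I_1\le-cN^2\|u_N\|_{L^2}^2$. The last component of $\mathcal N$ vanishes, so \eqref{sum} and \eqref{sequences} give $\int_0^T|I_2|\,dt\lesssim\cc_N\ff_N$.

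$\bullet$ \textbf{Estimate of $I_3$.}
We have $U\cdot\mathbb AU=\alpha\p_1(pu_1)+\p_2\Xi$, where $\Xi=-\tau u_1+\frac\kappa\alpha pu_2+\beta nu_2$. Let $\Xi^N$ be the same expression formed from $U_N$. Then
\[
I_3=-\alpha\int(m-1)\big(p_N\p_1u_{1,N}+u_{1,N}\p_1p_N\big)\,dy+\int\p_2m\;\Xi^N\,dy\triangleq I_{3,1}+I_{3,2}.
\]
Only the blocks $m_M=\Delta_M(m-1)$ with $M\lesssim N$ contribute.

For $N>1$, H\"older's inequality gives $\int_0^T|I_{3,1}|\,dt\lesssim E\cc_N^2$. For $N\le1$, \eqref{comp} gives $\|m_M\|_{L^\infty L^2}\lesssim M^{-\sigma}E$. Both $\p_1u_1$ and $\p_1p$ are good derivatives. By Proposition \ref{prop-bil} and \eqref{G1},
\[
\int_0^T|I_{3,1}|\,dt\lesssim\sum_{M\lesssim N}M^{-\sigma}E\cdot(MN)^{\frac12}N^{\sigma_*}\cc_N\cdot N^{-1}\cc_N\lesssim E\cc_N^2 .
\]

For $I_{3,2}$ we use $\beta\p_2m=\p_2n+(m-1)\p_2n$. By \eqref{G1}, $\|\p_2n_M\|_{L^2L^\infty}\lesssim ME$. By \eqref{prod2}, $\|(m-1)\p_2n\|_{L^2L^2}\lesssim E^2$. Bernstein's inequality then yields $\|\p_2m_M\|_{L^2L^\infty}\lesssim ME$. Also $\|\Xi^N\|_{L^2L^1}\lesssim N^{-1}\sa_N^2$. Hence $\int_0^T|I_{3,2}|\,dt\lesssim E\cc_N^2$.

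Integrating \eqref{energy}, we obtain $\sa_N^2\lesssim\|U_N(0)\|_{L^2}^2+\cc_N\ff_N+E\cc_N^2$. We multiply by $\ww_N^2$, sum over $N$ and use Lemma \ref{lem-source}.
\end{proof}

\section{Dissipation of the density and magnetic variables}

\begin{lemma}\label{lem-E1}
Under \eqref{ansatz}, $\mathcal E_1\lesssim\mathcal E_0+\Et^2$.
\end{lemma}

\begin{proof}
Write $\mathbb AU=(\mathbb B\Theta,-\mathbb B^*u)$ and $F=(F^u,F^\Theta)$. For a real Fourier multiplier $K$, system \eqref{system} gives
\begin{equation}\label{cross}
\langle\mathbb B\Theta,K\Theta\rangle=-\frac d{dt}\langle u,K\Theta\rangle+\langle\mathcal Lu+F^u,K\Theta\rangle+\langle u,K\mathbb B^*u\rangle+\langle K^*u,F^\Theta\rangle .
\end{equation}
The same identity holds for each dyadic block. Suppose that, at frequency $N$, the symbols satisfy $|K|\lesssim1$ and $|K\mathbb B^*|\lesssim N^2$. Then \eqref{sum} gives
\begin{equation}\label{cross2}
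\int_0^T\langle\mathbb B\Theta_N,K\Theta_N\rangle\,dt\lesssim(\sa_N+\ff_N)\big(\sa_N+N\|K\Theta_N\|_{L^2L^2}\big).
\end{equation}

$\bullet$ \textbf{Estimate of $p$ and $\tau$.}
The choice $K=\langle N\rangle^{-2}\mathbb B$ gives $\langle N\rangle^{-1}\|\mathbb B\Theta_N\|_{L^2L^2}\lesssim\sa_N+\ff_N$. By the constraint in \eqref{system},
\begin{equation}\label{CR}
\mathbb B\Theta+(0,\mathcal R)=(\alpha\p_1p-\p_2\tau,\ \alpha\p_2p+\p_1\tau).
\end{equation}
The $L^2$ norm of the right side equals $\|\nabla(\alpha p,\tau)\|_{L^2}$. Hence
\[
\min\{N,1\}\|(p_N,\tau_N)\|_{L^2L^2}\lesssim\sa_N+\ff_N .
\]

$\bullet$ \textbf{Estimate of $n$.}
Define $\widehat{K\Theta}=(0,\,i\gamma^2\xi_2^{-1}\hat n)$. By the definition of $\gamma$, we have $\gamma^2/|\xi_2|\le\min\{1,\gamma/|\xi|\}$, and $K\mathbb B^*u=(0,\beta\gamma(D)^2u_2)$. So \eqref{cross2} applies, and $N\|K\Theta_N\|_{L^2}\lesssim\|\gamma(D)n_N\|_{L^2}$. Moreover,
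\[
\langle\mathbb B\Theta_N,K\Theta_N\rangle=\beta\|\gamma(D)n_N\|_{L^2}^2+\frac\kappa\alpha\langle\gamma(D)p_N,\gamma(D)n_N\rangle .
\]
Since $\gamma\le\min\{|\xi|,1\}$, the first step controls $\gamma(D)p_N$.

Thus $\sd_N\lesssim\sa_N+\ff_N$, and Lemma \ref{lem-source} finishes the proof.
\end{proof}

\section{Dispersive estimates for the nonlinear solution}\label{sec-disp}

\begin{lemma}\label{lem-E2}
Under \eqref{ansatz}, $\mathcal E_2\lesssim\mathcal E_0+\mathcal E_1+\Et^2$.
\end{lemma}

\begin{proof}
Let $L\le N\le1$ and $r\in\{2,4\}$, and put $\mathsf m_N=\sa_N+\sd_N+\ff_N$. By Lemma \ref{lem-source}, it suffices to prove
\begin{equation}\label{goal}
\big\|[\mathbb VU_N]_L\big\|_{L^r_t}\lesssim L^{\frac12}N^{\frac12+\sigma_*-\frac2r}\,\mathsf m_N .
\end{equation}
We decompose
\[
U_N=\mathbf 1_S(D)(1-\mathbb P_0)U_N+\mathbf 1_S(D)\mathbb P_0U_N+\mathbf 1_{S^c}(D)U_N\triangleq U^1+U^2+U^3 .
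\]

$\bullet$ \textbf{Estimate of $U^1$.}
Since $\gamma=|\xi|$ on $S$, we have $N\|U^1\|_{L^2L^2}\lesssim\mathsf m_N$. We treat the viscous term as a source. Then $\tilde F=(\p_t+\mathbb A)U^1$ satisfies $\|\tilde F\|_{(N)}\lesssim\mathsf m_N$. Let $t_j=jN^{-2}$ and $J_j=[t_j,t_{j+1}]\cap[0,T]$. The definition of $\|\cdot\|_{(N)}$ gives
\[
\sum_j\|\tilde F\|_{L^1(J_j;L^2)}^2\lesssim\mathsf m_N^2 .
\]
The group $e^{-t\mathbb A}$ is unitary. Averaging over $J_{j-1}$, we get for $j\ge1$
\[
\|U^1(t_j)\|_{L^2}\le N\|U^1\|_{L^2(J_{j-1};L^2)}+\|\tilde F\|_{L^1(J_{j-1};L^2)} .
\]
Together with $\|U^1(0)\|_{L^2}\le\sa_N$, this shows that $\sum_j\|U^1(t_j)\|_{L^2}^2\lesssim\mathsf m_N^2$.

On $J_j$ we use Duhamel's formula, Proposition \ref{prop-str} and H\"older's inequality in time, noting that $r\le q$:
\[
\big\|[\mathbb VU^1]_L\big\|_{L^r(J_j)}\lesssim N^{\frac2q-\frac2r}L^{\frac12}N^{\frac12-\frac1q}\big(\|U^1(t_j)\|_{L^2}+\|\tilde F\|_{L^1(J_j;L^2)}\big).
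\]
Since $\ell^2\subset\ell^r$, summation over $j$ gives \eqref{goal} for $U^1$.

$\bullet$ \textbf{Estimate of $U^2$.}
By \eqref{kernel}, $\|U^2\|_{L^2L^2}\lesssim N^{-1/2}\ff_N$. Interpolation with $\|U^2\|_{L^\infty L^2}\le\sa_N$ gives $\|U^2\|_{L^rL^2}\lesssim N^{-1/r}\mathsf m_N$. Hence
\[
\big\|[\mathbb VU^2]_L\big\|_{L^r_t}\lesssim LN^{-\frac1r}\mathsf m_N\le L^{\frac12}N^{\frac12-\frac1r}\mathsf m_N .
\]
This suffices, because $\sigma_*\le1/r$.

$\bullet$ \textbf{Estimate of $U^3$.}
Each square $Q$ meets the spectrum of $U^3$ in a set of measure $\lesssim LN^2$. Therefore $[\mathbb VU^3]_L\lesssim L^{1/2}N\|\mathbb VU_N\|_{L^2}$. Since $|\xi_2|\lesssim\gamma(\xi)$ for $|\xi|\le2$, we have $\|\mathbb VU_N\|_{L^2L^2}\lesssim N^{-1}\mathsf m_N$. By interpolation, $\|\mathbb VU_N\|_{L^rL^2}\lesssim N^{-2/r}\mathsf m_N$. This gives \eqref{goal} for $U^3$, because $\sigma_*\le\frac12$.
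\end{proof}

\section{Proof of Theorem \ref{thm1}}

We may assume that $\sigma>0$. Indeed, the case $\sigma=0$ follows from the case $\sigma=\frac18$ and from Step 3 below. In Steps 1--3 the datum belongs to $H^k$ for every $k$. We keep the convention that $W$ is a function of $x$ and $U$ is a function of $y$.

\emph{Step 1: global existence.}
Fix $k\ge s+3$ and consider the solution given by Proposition \ref{prop-local}. The entries of the Jacobian matrix of $\Phi(0,\cdot)^{-1}$ differ from those of $I$ by components of $b_0$. So \eqref{comp} and \eqref{change} give $\|U(0)\|_{\sigma,s}\lesssim\|W_0\|_{\sigma,s}$.

Each $\cc_N$ is a continuous function of $T$. It is $O(\langle N\rangle^{1-k})$, locally uniformly in $T$. Hence $\Et$ is finite and continuous in $T$, and its value at $T=0$ is comparable to $\|U(0)\|_{\sigma,s}^2$. As long as \eqref{ansatz} holds, Lemmas \ref{lem-E0}, \ref{lem-E1} and \ref{lem-E2} give
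\[
\Et\le C\|W_0\|_{\sigma,s}^2+C\Et^{3/2}.
\]
Also $\|W\|_{L^\infty L^\infty}+\|\nabla u\|_{L^2L^\infty}\lesssim E$ by \eqref{basic}. If $\epsilon$ is small, a continuity argument and Proposition \ref{prop-local} show that the solution is global, and that $E\lesssim\|W_0\|_{\sigma,s}$ for every $T$.

\emph{Step 2: return to the original coordinates.}
The matrix $\nabla\Phi$ is a smooth function of $U$, and
\[
(\nabla_xu)\circ\Phi=g(U)\nabla u,\qquad \big(B\cdot\nabla_x(\rho,b)\big)\circ\Phi=g(U)\p_2\Theta .
\]
Thus \eqref{basic} and Proposition \ref{prop-prod} bound the supremum and the integral in \eqref{main}. Next,
\[
\|U_N\|_{L^\infty}\lesssim N^{\frac12}\|U_N\|_{L^2}^{\frac12}\|\p_2U_N\|_{L^2}^{\frac12},
\]
so that $\|U\|_{L^4L^\infty}\lesssim\sum_NN^{1/2}\langle N\rangle^{1/2}\cc_N\lesssim E$. This proves \eqref{main}.

Now let $\sigma<\sigma_*$. Then $\|\tau^{\lo}\|_{L^2L^\infty}\lesssim\sum_{N\le1}N^{\sigma_*}\se_N\lesssim E$, and the same bound holds for all derivatives of $\tau^{\lo}$. Also $\|\tau^{\hi}\|_{L^2H^s}\lesssim E$. In the identity
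\begin{equation}\label{vertical}
\big(\p_{x_2}(\rho,b)\big)\circ\Phi=g(U)\p_2\Theta+\tau g(U)\p_1\Theta,
\end{equation}
the last term is therefore $\lesssim E^2$ in $L^2H^{s-1}$. So $B\cdot\nabla$ may be replaced by $\p_{x_2}$.

\emph{Step 3: finite energy.}
Let $\sigma<\sigma_*$. Define $\mathcal H$ by $\mathcal H''=P'(\rho)/\rho$ and $\mathcal H(1)=\mathcal H'(1)=0$. The energy identity
\[
\frac d{dt}\int\Big(\frac{\rho|u|^2+|b|^2}2+\mathcal H(\rho)\Big)dx+\mu\|\nabla u\|_{L^2}^2+\lambda\|\nabla\cdot u\|_{L^2}^2=0
\]
and \eqref{main} give $\|W\|_{L^\infty H^s}+\|\nabla u\|_{L^2H^s}\lesssim\|W_0\|_{H^s}$. Take $K=\mathbb B$ in \eqref{cross}, and use \eqref{CR} and Lemma \ref{lem-source}. We obtain
\[
\|\p_2\Theta\|_{L^2L^2}\lesssim\|U\|_{L^\infty H^1}+\|\nabla u\|_{L^2H^1}+\|(F,\mathcal R)\|_{L^2L^2}\lesssim\|W_0\|_{H^s}.
\]
By \eqref{basic}, the same bound holds in $L^2H^{s-1}$. Now \eqref{vertical} gives \eqref{Hs}.

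\emph{Step 4: general data.}
Apply the previous steps to $W_0^j=\mathbf 1_{\{1/j\le|\xi|\le j\}}(D)W_0$. The solutions $W^j$ are uniformly bounded and uniformly H\"older continuous in $x$. By the equations, $\p_tW^j$ is bounded in $L^2(0,T;L^2)$ for each $T$. Hence a subsequence converges locally uniformly, and $\nabla W^j$ and $\nabla^2u^j$ converge weakly in $L^2(0,T;L^2)$. The limit solves \eqref{mhd} with datum $W_0$. It inherits all the estimates by weak lower semicontinuity.

\emph{Step 5: uniqueness.}
Let $W$ and $W'$ be two solutions on $[0,T]$ with the same datum, and let $\bar W=W-W'$. Their time derivatives lie in $L^2L^2$, so $\bar W\in C([0,T];L^2)$. For some $r\in(2,\infty)$ we have $H^{s-1}\subset L^r$. Thus $\nabla W'\in L^\infty L^r$, and the momentum equation gives $\dot u'=u'_t+u'\cdot\nabla u'\in L^2L^r$.

We subtract the equations, write the pressure and the Lorentz force in divergence form, and test against $\bar W$. With $\mathcal Y=\int(\bar\rho^2+\rho|\bar u|^2+|\bar b|^2)\,dx$, the embedding $H^1\subset L^{2r/(r-2)}$ gives
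\[
\mathcal Y'+c\|\nabla\bar u\|_{L^2}^2\lesssim\big(1+\|\nabla(u,u')\|_{L^\infty}\big)\mathcal Y+\big(1+\|\nabla W'\|_{L^r}+\|\dot u'\|_{L^r}\big)\mathcal Y^{1/2}\|\bar u\|_{H^1}.
\]
By the inequalities of Young and Gr\"onwall, $\mathcal Y=0$. \qed

\section{Proof of Theorem \ref{thm2}}

We construct a slow wave of amplitude and frequency $\ve$ that is too wide to disperse before the time $\ve^{-2}$. Its profile obeys the viscous Burgers equation and steepens. The expansion is that of weakly nonlinear geometric optics \cite{HK}, and the error estimate follows the method of \cite{KM}. Throughout this section we work in the variables $x$.

\subsection{The slow wave}
Write \eqref{mhd} as $W_t+A(W,\nabla)W=\rho^{-1}\mathbb L(\nabla)W$. For $r=(r_\rho,r_u,r_b)\in\R^5$, the symbols are $\mathbb L(\xi)r=(0,\ \mu|\xi|^2r_u+\lambda(\xi\cdot r_u)\xi,\ 0)$ and
\[
A(W,\xi)r=(u\cdot\xi)r+\Big(\rho\,\xi\cdot r_u,\ \frac{(P'(\rho)r_\rho+B\cdot r_b)\xi-(B\cdot\xi)r_b}\rho,\ (\xi\cdot r_u)B-(B\cdot\xi)r_u\Big).
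\]
The matrix $\Sigma(W)=\operatorname{diag}(P'(\rho)/\rho,\rho,\rho,1,1)$ symmetrizes $A$. For $|\xi|=1$ the eigenvalues are $u\cdot\xi$ and $u\cdot\xi+c$, where
\begin{equation}\label{speed}
c^4-\big(P'(\rho)+|B|^2/\rho\big)c^2+P'(\rho)(B\cdot\xi)^2/\rho=0 .
\end{equation}

Let $\nu=(\sin\theta_*,\cos\theta_*)$. Here $\theta_*$ is given by Proposition \ref{prop-curv} if $\kappa\ne1$, and $\theta_*=\pi/4$ if $\kappa=1$. Put $c=c_-(\theta_*)>0$. Since $(c^2-1)(c^2-\kappa)=\kappa\sin^2\theta_*>0$ and $c^2$ is the smaller root, we have $c^2<\min\{1,\kappa\}$.

The eigenvalue $c$ of $A(0,\nu)$ is simple. For small $z$ it continues to an eigenvalue $\Omega(z)$ of $A(0,\nu+z\nu^\perp)$, with a smooth real eigenvector $r(z)$. The formula for $A$ shows that $(\nu+z\nu^\perp)\cdot r_b(z)=0$. By \eqref{hess}, $\Omega''(0)=0$ if $\kappa\ne1$. So in both cases
\begin{equation}\label{flat}
\Omega(z)=c+\Omega'(0)z+O\big(|z|^{1/(2\sigma_*)}\big).
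\end{equation}

Let $r_0=r(0)$. Up to a constant factor, the eigenvalue equation gives $r_\rho=1$, $\nu\cdot r_u=c$, $\nu\cdot r_b=0$ and $e_2\cdot r_b=c^2-\kappa$ for this vector. We differentiate \eqref{speed} in this direction and use $\kappa\cos^2\theta_*=c^2(1+\kappa-c^2)$. The derivative of the eigenvalue $u\cdot\nu+c$ is then
\[
\frac{c\,\big[3(c^2-\kappa)+(2+P''(1)/\kappa)(c^2-1)\big]}{2(2c^2-1-\kappa)} .
\]
It is positive when $P''(1)\ge-2\kappa$. We rescale $r$ so that it equals $1$.

Let $A'=r_0\cdot\nabla_WA(0,\nu)$, and let $\ell=\Sigma(0)r_0/(r_0\cdot\Sigma(0)r_0)$ be the left eigenvector. Then $\ell\cdot A'r_0=1$, and $\mu_*\triangleq\ell\cdot\mathbb L(\nu)r_0>0$. The range of $A(0,\nu)-c$ is $\ell^\perp$. Hence there are vectors $r_1$ and $r_2$ with
\begin{equation}\label{solv}
A'r_0=r_0+(A(0,\nu)-c)r_1,\qquad \mathbb L(\nu)r_0=\mu_*r_0+(A(0,\nu)-c)r_2 .
\end{equation}

\subsection{The profile}
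Let $(\zeta,\eta)$ be the Fourier variables of $(X,Y)\in\R^2$. Fix a real Schwartz function $g\ne0$ such that $\hat g$ has compact support in $\{\zeta\ne0\}$. For $R\ge1$, let $v$ solve
\begin{equation}\label{burgers}
v_T+vv_X=\mu_*v_{XX},\qquad v(0)=v_0=Rg .
\end{equation}
The maximum principle gives $\|v\|_{L^\infty}\lesssim R$. The energy method then gives $v\in C^1([0,\infty);H^j(\R^2))$ for every $j$.

\begin{lemma}\label{lem-burgers}
Let $0<\sigma<1$. There is $C_1$, independent of $R$, such that for $T_1=C_1/R$
\[
\int_0^{T_1}\big\||D_X|^{1+\sigma}v\big\|_{L^2}^2\,dT\gtrsim R^{2+\sigma},\qquad \sup_{T\le T_1}\big\||D_X|^\sigma v\big\|_{L^2}^2\gtrsim R^{1+2\sigma}.
\]
\end{lemma}

\begin{proof}
For each $Y$, the norm $\|v(T,\cdot,Y)\|_{L^1}$ is nonincreasing. The maximum principle for $v_X$ gives Oleinik's bound $v_X\le1/T$. These two facts imply $v^2\le2R\|g(\cdot,Y)\|_{L^1}/T$, and so $\|v(T)\|_{L^2}^2\lesssim R^{3/2}T^{-1/2}$. If $C_1$ is large, then $\|v(T_1)\|_{L^2}^2\le\frac12\|v_0\|_{L^2}^2$.

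The energy identities for $v$ and $v_X$ now give
\[
\int_0^{T_1}\|v\|_{L^2}^2\,dT\lesssim R,\qquad \int_0^{T_1}\|v_X\|_{L^2}^2\,dT\approx R^2,\qquad \int_0^{T_1}\|v_{XX}\|_{L^2}^2\,dT\lesssim R^4 .
\]
Interpolating $v_X$ between $v$ and $|D_X|^{1+\sigma}v$ gives the first claim. Interpolating it between $|D_X|^\sigma v$ and $v_{XX}$ gives $\int_0^{T_1}\||D_X|^\sigma v\|_{L^2}^2\,dT\gtrsim R^{2\sigma}$, which implies the second.
\end{proof}

\subsection{Approximation and conclusion}
Fix $R\ge1$ and $\Lambda>0$. For small $\ve>0$ put $\vartheta=\Lambda\ve^{2\sigma}$ and
\[
W=\ve V(T,X,Y),\qquad T=\ve^2t,\quad X=\ve(\nu\cdot x-ct),\quad Y=\ve\vartheta(\nu^\perp\cdot x-\Omega'(0)t).
\]
Let $\nabla_\vartheta=\nu\p_X+\vartheta\nu^\perp\p_Y$ and $\mathcal M(W)=A(W,\nabla_\vartheta)-c\p_X-\vartheta\Omega'(0)\p_Y$. The system becomes
\begin{equation}\label{scaled}
\p_TV+\ve^{-1}\mathcal M(\ve V)V-(1+\ve V_\rho)^{-1}\mathbb L(\nabla_\vartheta)V=0 .
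\end{equation}
Let $\chi$ be the indicator function of $\{|\zeta|\ge|\log\ve|^{-1},\ |\eta|\le|\log\ve|\}$. On its support, $z=\vartheta\eta/\zeta$ satisfies $|z|\le\vartheta|\log\ve|^2$. Define
\[
\widehat{V_1}=\chi\,r(z)\,\hat v,\qquad V^a=V_1+\ve\big(r_2v_X-\tfrac12r_1v^2\big).
\]
For small $\ve$ we have $\chi=1$ on the support of $\hat g$. So $W_0=\ve V_1(0)$ is a real Schwartz function, and $\nabla\cdot b_0=0$.

\begin{lemma}\label{lem-approx}
Let $\sigma>\sigma_*$. For small $\ve$, the solution $V$ of \eqref{scaled} with $V(0)=V_1(0)$ exists on $[0,T_1]$. Moreover, $V\to r_0v$ in $C([0,T_1];H^3)$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Constants may depend on $R$ and $\Lambda$. By dominated convergence, $V_1$ and $V^a$ tend to $r_0v$ in $C^1([0,T_1];H^j)$ for every $j$. The Fourier transform of $\ve^{-1}\mathcal M(0)V_1$ is
\[
i\ve^{-1}\zeta\big(\Omega(z)-c-\Omega'(0)z\big)\widehat{V_1}.
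\]
By \eqref{flat}, its $H^3$ norm is $\lesssim\ve^{\sigma/\sigma_*-1}|\log\ve|^{1/\sigma_*}$, which tends to $0$. Therefore the left side of \eqref{scaled}, evaluated at $V^a$, converges in $C([0,T_1];H^3)$ to
\[
r_0v_T+A'r_0\,vv_X-\mathbb L(\nu)r_0\,v_{XX}+(A(0,\nu)-c)(r_2v_{XX}-r_1vv_X).
\]
This expression vanishes by \eqref{solv} and \eqref{burgers}.

Let $\tilde V=V-V^a$, so that $\|\tilde V(0)\|_{H^3}=O(\ve)$. As long as $\|\tilde V\|_{H^3}\le1$, we have
\[
\p_T\tilde V+\ve^{-1}\mathcal M(\ve V)\tilde V-\rho^{-1}\mathbb L(\nabla_\vartheta)\tilde V=\mathcal G,\qquad \|\mathcal G\|_{H^3}\lesssim\|\tilde V\|_{H^3}+o(1).
\]
For $|a|\le3$, apply $\p_{X,Y}^a$ and test against $\Sigma(\ve V)\p^a\tilde V$. The terms are estimated as follows.
\begin{itemize}
\item The coefficients of $\Sigma\mathcal M$ are symmetric, and the spatial derivatives of all coefficients are $O(\ve)$ in $H^2$. This compensates for the factor $\ve^{-1}$, both in the integration by parts and in the commutator.
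\item The matrix $\Sigma$ depends only on $\rho$, and $\p_T\rho$ is bounded by the first equation of \eqref{scaled}.
\item Since $\Sigma\rho^{-1}\mathbb L=\mathbb L$, the viscous term yields a positive multiple of $\|\nabla_\vartheta\tilde V_u\|_{H^3}^2$. It absorbs the viscous commutator, whose $L^2$ norm is $\lesssim\ve\|\nabla_\vartheta\tilde V_u\|_{H^3}$.
\end{itemize}
The resulting energy $\mathcal Y\approx\|\tilde V\|_{H^3}^2$ satisfies $\mathcal Y'\lesssim\mathcal Y+o(1)$. Hence $\mathcal Y=o(1)$ up to the time $T_1$. In particular $\|W\|_{L^\infty}=O(\ve)$ and $\nabla u$ is bounded, so Proposition \ref{prop-local} continues the solution to that time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t_1=T_1/\ve^2$ and $\varrho=(\zeta^2+\vartheta^2\eta^2)^{1/2}$. By the choice of $\vartheta$,
\[
\|W(t)\|_{\sigma,s}^2=\Lambda^{-1}\big\|\varrho^\sigma\langle\ve\varrho\rangle^{s-\sigma}\hat V(T)\big\|_{L^2}^2 .
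\]
As $\ve\to0$, it follows that $\|W_0\|_{\sigma,s}^2\to C_2R^2/\Lambda$, where $C_2=|r_0|^2\||D_X|^\sigma g\|_{L^2}^2$. Since $\varrho\ge|\zeta|$, we also have
\[
\int_0^{t_1}\|\nabla u\|_{\sigma,s}^2\,dt\ge\frac1\Lambda\int_0^{T_1}\big\||D_X|^{1+\sigma}V_u\big\|_{L^2}^2\,dT,\qquad \|W(t)\|_{\sigma,s}^2\ge\frac1\Lambda\big\||D_X|^\sigma V(T)\big\|_{L^2}^2 .
\]
Choose $\Lambda=2C_2R^2/\epsilon^2$. The velocity component of $r_0$ is nonzero. So Lemmas \ref{lem-burgers} and \ref{lem-approx} give, for small $\ve$,
\[
\|W_0\|_{\sigma,s}\le\epsilon,\qquad \int_0^{t_1}\|\nabla u\|_{\sigma,s}^2\,dt\gtrsim\epsilon^2R^\sigma,\qquad \sup_{t\le t_1}\|W\|_{\sigma,s}^2\gtrsim\epsilon^2R^{2\sigma-1}.
\]
The implicit constants are independent of $R$ and $\epsilon$. Taking $R$ large, and then $\ve$ small, proves the theorem.
\end{proof}

\end{document}
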